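\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\LL}{\mathcal{L}}

\title{A new error term in Bateman's problem on the values of Euler's function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the number of integers $n$ with $\varphi(n)\le x$ is
\[
\frac{\zeta(2)\zeta(3)}{\zeta(6)}\,x+O\!\left(x\exp\!\left(-\tfrac1{100}(\log x)^{3/5}(\log\log x)^{2/5}\right)\right).
\]
This improves a theorem of Balazard and Tenenbaum from 1998, in which the exponent of $\log\log x$ is $-1/5$. The proof combines Vinogradov's method with the zero-free half-plane recently established for $\zeta(s)$. It applies to a class of multiplicative functions that includes the sum of divisors, and we prove that the exponents $3/5$ and $2/5$ are best possible for this class.
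\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi$ denote Euler's function and write
\[
\Phi(x)=\#\{n\ge1:\varphi(n)\le x\}.
\]
Equivalently, $\Phi(x)$ counts the cyclotomic polynomials of degree at most $x$. Erd\H{o}s and Tur\'an showed that $\Phi(x)\sim Ax$ for a constant $A$ (see \cite{Erdos}), and Dressler \cite{Dressler} gave an elementary proof of this with the value
\[
A=\frac{\zeta(2)\zeta(3)}{\zeta(6)}=1.9435\ldots .
\]
Bateman's problem is to estimate the remainder $\Phi(x)-Ax$. For suitable constants $c>0$, the bounds
\begin{align}
\Phi(x)-Ax&\ll x\exp\!\left(-c\sqrt{\log x\log\log x}\right),\label{eqn:Bateman}\\
\Phi(x)-Ax&\ll x\exp\!\left(-c(\log x)^{3/5}(\log\log x)^{-1/5}\right)\label{eqn:BT}
\end{align}
are due to Bateman \cite{Bateman} and to Balazard and Tenenbaum \cite{BT}, respectively. The second has the shape of the Korobov--Vinogradov remainder in the prime number theorem. To our knowledge, it has not been improved.

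Much more is now known about the zeros of $\zeta(s)$. We will use the fact that
\begin{equation}\label{eqn:halfplane}
\zeta(s)\ne0\qquad\text{for}\qquad \Re s>7/8 .
\end{equation}
This is proved in a preprint of OpenAI \cite{OpenAI}. It is also contained in the Riemann Hypothesis, of which Alp\"oge, with Claude, has given a proof formalised in Lean; see Banks \cite[Thm.~1.1]{Banks}. Any fixed zero-free half-plane to the left of $\Re s=1$ would serve our purpose.

These advances do not dispose of Bateman's problem. The generating series $\sum\varphi(n)^{-s}$ is governed by sums of $(p-1)^{-it}$ over primes, and when $p$ is small compared with $t$ these bear little resemblance to sums of $p^{-it}$. Indeed, no power saving is expected, because Pomerance \cite{Pomerance} conjectures that $\Phi$ has jumps as large as
\begin{equation}\label{eqn:jumps}
x\exp\!\left(-(1+o(1))\frac{\log x\,\log\log\log x}{\log\log x}\right).
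\end{equation}

In this paper, we enlarge the exponent in \eqref{eqn:BT} by a factor of order $(\log\log x)^{3/5}$. Throughout, we put
\[
\LL(x)=(\log x)^{3/5}(\log\log x)^{2/5}.
\]
Our principal result is the following case of Theorem \ref{thm:objective2}.

\begin{theorem}\label{thm:headline}
For $x\ge3$, we have
\[
\Phi(x)=Ax+O\!\left(xe^{-\LL(x)/100}\right).
\]
The same formula, with a different constant in place of $A$, holds for the number of integers whose divisors sum to at most $x$.
\end{theorem}

\begin{remark}
We do not determine the true order of $\Phi(x)-Ax$, and a wide gap remains between Theorem \ref{thm:headline} and \eqref{eqn:jumps}. However, Theorem \ref{thm:objective3} shows that the order of $\LL(x)$ is best possible for the class of functions we treat. An argument giving a larger order for $\varphi$ would have to be sensitive to changes in the values $\varphi(p)$ that are smaller than every fixed power of $1/p$.
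\end{remark}

\begin{remark}
The plan of bounding the generating series by exponential sums over shifted primes comes from \cite{BT}. The device of gaining a power of $\log\log x$ by letting the series grow almost like a power of $t$ already underlies \eqref{eqn:Bateman}. To use both at once, we must work in a region wider than the Korobov--Vinogradov zero-free region, and this is what \eqref{eqn:halfplane} permits.
\end{remark}

\section{Results}\label{sec:results}

For $y\ge3$, put
\[
\epsilon(y)=\exp\!\left(-(\log y)^{3/2}(\log\log y)^{-1/2}\right).
\]
We call a multiplicative function $f:\mathbb N\to(0,\infty)$ \emph{admissible} if $f(p^\nu)\gg p^\nu$ uniformly over prime powers and, for all large primes,
\begin{equation}\label{eqn:admissible}
f(p)=p\exp\!\big(G(1/p)+\varepsilon_p\big),\qquad \varepsilon_p\ll\epsilon(p).
\end{equation}
Here $G(z)=\sum_{j\ge\ell}g_jz^j$ is a real power series with positive radius of convergence, $\ell\ge1$, and $g_\ell\neq0$.

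Euler's function is admissible with $G(z)=\log(1-z)$, and the sum of divisors is admissible with $G(z)=\log(1+z)$. Other examples are the $k$th root of Jordan's totient $J_k$ and the function $|\mathrm{GL}_d(\mathbb Z/n\mathbb Z)|^{1/d^2}$. In all of these, $\varepsilon_p=0$.

For admissible $f$, we define
\[
N_f(x)=\sum_{f(n)\le x}1,\qquad F(s)=\sum_{n\ge1}\frac1{f(n)^{s}},\qquad A_f=\prod_p\Big(1-\frac1p\Big)\sum_{\nu\ge0}\frac1{f(p^\nu)} .
\]
We write $s=\sigma+it$ and $e(y)=e^{2\pi iy}$. Implied constants and the large constant $t_0$ may depend on $f$.

\subsection{Objective 1}

We first bound $F(s)$ in a region whose width exceeds that of the Korobov--Vinogradov region by a factor of order $\log\log t$. Set
\[
\eta(t)=2^{-10}\left(\frac{\log\log t}{\log t}\right)^{2/3}.
\]

\begin{theorem}\label{thm:objective1}
Let $f$ be admissible. The series $F(s)$ converges for $\sigma>1$ and continues holomorphically to $\sigma>1/2$, apart from a simple pole at $s=1$ with residue $A_f$. Moreover, there is a constant $C=C(f)$ such that if $t\ge t_0$ and $1-\eta(t)\le\sigma\le2$, then
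\[
|F(\sigma\pm it)|\le\exp\!\left(C\sqrt{\log t}\,\log\log t\right).
\]
\end{theorem}

To prove this, we cut the Euler product into dyadic blocks. We estimate the early blocks trivially, the intermediate blocks by bilinear forms, and the last blocks by \eqref{eqn:halfplane}.

\subsection{Objective 2}

We then pass from $F(s)$ to the counting function. The next two theorems determine the best remainder valid for all admissible functions, apart from the constant multiplying $\LL(x)$.

\begin{theorem}\label{thm:objective2}
If $f$ is admissible and $x\ge3$, then
\[
N_f(x)=A_fx+O\!\left(xe^{-\LL(x)/100}\right).
\]
\end{theorem}

\begin{theorem}\label{thm:objective3}
There is an admissible $f$ with $G(z)=\log(1-z)$ such that
\[
\limsup_{x\to\infty}\frac{|N_f(x)-A_fx|}{xe^{-6\LL(x)}}=\infty .
\]
\end{theorem}

Since $A_\varphi=\prod_p\big(1+\frac1{p(p-1)}\big)=A$, Theorem \ref{thm:objective2} contains Theorem \ref{thm:headline}. We have not optimised the constants $1/100$ and $6$.

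\subsection{Structure of the paper}

Section \ref{sec:sums} treats the exponential sums over primes. These are applied in Section \ref{sec:series} to prove Theorem \ref{thm:objective1}. Theorems \ref{thm:objective2} and \ref{thm:objective3} are proved in Section \ref{sec:count}.

\section{Parametrised bounds for sums over shifted primes}\label{sec:sums}

In this section and the next, $t\ge t_0$ and
\[
\tau=\log t,\qquad P_0=\exp\!\left(2^9\tau^{2/3}(\log\tau)^{1/3}\right),\qquad \chi(y)=y^{-it}e^{-itG(1/y)}.
\]
Note that $P_0$ grows faster than any fixed power of $\tau$. We measure cancellation by
\[
\Delta(P)=\exp\!\left(-2^{-23}\frac{(\log P)^3}{\tau^2}\right)+P^{-1/120}.
\]

\begin{proposition}\label{prop:primes}
If $P_0\le P\le t^2$ and $P<P'\le2P$, then
\[
\sum_{P<n\le P'}\Lambda(n)\chi(n)\ll P\tau^2\Delta(P).
\]
The same bound holds with $n^{-it}$ in place of $\chi(n)$.
\end{proposition}

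We record two general estimates in Section \ref{ssec:aux}, bound the linear and bilinear sums in Section \ref{ssec:tech}, and deduce the proposition in Section \ref{ssec:proof}.

\subsection{Auxiliary results}\label{ssec:aux}

The first lemma is the only place where \eqref{eqn:halfplane} is used.

\begin{lemma}\label{lem:twist}
For $2\le y\le2t^2$, we have $\sum_{n\le y}\Lambda(n)n^{-it}\ll y^{9/10}\tau^2$.
\end{lemma}

\begin{proof}
By \eqref{eqn:halfplane}, every zero of $\zeta$ is at distance at least $1/40$ from the half-plane $\Re z\ge9/10$. There are $O(\log(|v|+2))$ non-trivial zeros with ordinate in $[v-1,v+1]$. Hence the local partial fraction expansion \cite[Lem.~12.1]{MV} gives
\[
\frac{\zeta'(z)}{\zeta(z)}+\frac1{z-1}\ll\log(|\Im z|+2)\qquad(\Re z\ge 9/10).
\]
With $c=1+1/\log y$, the truncated Perron formula \cite[Cor.~5.3]{MV} reads
\[
\sum_{n\le y}\Lambda(n)n^{-it}=-\frac1{2\pi i}\int_{c-it^3}^{c+it^3}\frac{\zeta'}{\zeta}(w+it)\frac{y^w}{w}\,dw+O(\tau).
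\]
Move the segment to $\Re w=9/10$. The pole at $w=1-it$ contributes $O(y/t)=O(y^{1/2})$. The horizontal sides contribute $O(y\tau/t^3)$, and the new vertical side contributes $O(y^{9/10}\tau^2)$.
\end{proof}

\begin{lemma}\label{lem:vinogradov}
Let $\alpha\ge1$, $X\ge e^{20}$, and $0<Z\le t$. Suppose $h$ is a smooth real function on $[X,2X]$ satisfying
\begin{equation}\label{eqn:derivatives}
\alpha^{-r^3}Z\le\frac{y^r}{r!}|h^{(r)}(y)|\le\alpha^{r^3}Z
\end{equation}
for all integers $1\le r\le\tau$. Then, for every interval $I\subseteq(X,2X]$,
\[
\sum_{m\in I}e(h(m))\ll_\alpha X\left(\exp\!\left(-2^{-18}\frac{(\log X)^3}{\tau^2}\right)+X^{-1/30}+Z^{-1}\right).
\]
\end{lemma}

\begin{proof}
Suppose first that $Z<X^4$. Since $|h^{(r)}|\asymp_\alpha ZX^{-r}$ for $r\le5$, van der Corput's estimate \cite[Thm.~2.9]{GK} with $q=3$ bounds the sum by $O_\alpha(Z^{1/30}X^{5/6}+X/Z)$. This is sufficient.

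Now let $Z\ge X^4$. We use Vinogradov's theorem \cite[Thm.~8.25]{IK} in the form given in \cite{MRSTT}: if \eqref{eqn:derivatives} holds for $r\le10\lceil\log Z/\log X\rceil+1$, and if $(\log\alpha)(\log Z)^2<10^{-3}(\log X)^3$, then the sum is
\[
\ll\alpha X\exp\!\left(-2^{-18}(\log X)^3(\log Z)^{-2}\right).
\]
The required range of $r$ is available, since $\tau/2+11\le\tau$. If the second condition fails, then the exponential is $\gg_\alpha1$ and the trivial bound suffices. Finally, $\log Z\le\tau$.
\end{proof}

\subsection{Technical ingredients}\label{ssec:tech}

In both of the following lemmas, we assume $P\ge P_0$ and
\begin{equation}\label{eqn:larget}
t>P^{\ell+1/20}.
\end{equation}
Fix $K\ge1$ with $|g_j|\le K^j$ for all $j$. We will use the identity
\[
\frac{y^r}{r!}\frac{d^r}{dy^r}y^{-j}=(-1)^rB_{j,r}\,y^{-j},\qquad B_{j,r}=\binom{j+r-1}{r}.
\]
Note that $B_{1,r}=1$ and $B_{j,r}\le B_{j+1,r}\le(r+1)B_{j,r}$.

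\begin{lemma}\label{lem:typeI}
If $1\le n\le P^{1/2}$ and $I\subseteq(P/n,2P/n]$ is an interval, then
\[
\sum_{m\in I}\chi(mn)\ll\frac Pn\,\Delta(P).
\]
\end{lemma}

\begin{proof}
We have $\chi(mn)=e(h(m))$ with $h(y)=-\frac t{2\pi}\big(\log(ny)+G(1/(ny))\big)$. For $y\ge P/n$ and $r\le\tau$,
\[
\frac{y^r}{r!}|h^{(r)}(y)|=\frac t{2\pi}\bigg|\frac1r-\sum_{j\ge\ell}\frac{g_jB_{j,r}}{(ny)^{j}}\bigg|=\frac t{2\pi}\left(\frac1r+O\Big(\frac1P\Big)\right).
\]
Here we used $B_{j,r}\le(\tau+1)^{j-1}$ and $\tau=o(P)$. Thus \eqref{eqn:derivatives} holds with $\alpha=2$, $Z=t/2\pi$, and $X=P/n\ge P^{1/2}$. Since $Z\gg P$ by \eqref{eqn:larget}, Lemma \ref{lem:vinogradov} gives the result.
\end{proof}

\begin{lemma}\label{lem:typeII}
Let $M\ge N\ge P^{1/4}$ and $P/4\le MN\le2P$. If $|a_m|,|b_n|\le1$ and $P<P'\le 2P$, then
\[
S:=\sum_{\substack{M<m\le2M,\ N<n\le2N\\ P<mn\le P'}}a_mb_n\chi(mn)\ll P\Delta(P).
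\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eqn:CS}
|S|^2\ll M\sum_{N<n,n'\le2N}\bigg|\sum_{m\in I(n,n')}e\big(h_{n,n'}(m)\big)\bigg|,
\end{equation}
where each $I(n,n')\subseteq(M,2M]$ is an interval and
\[
h_{n,n'}(y)=-\frac t{2\pi}\sum_{j\ge\ell}g_j\big(n^{-j}-n'^{-j}\big)y^{-j}.
\]
Fix $n\ne n'$ and put $Z=t\,|n-n'|\,N^{-1}(MN)^{-\ell}$, so that $Z\le t$. The mean value theorem gives
\[
j|n-n'|(2N)^{-j-1}\le|n^{-j}-n'^{-j}|\le j|n-n'|N^{-j-1}.
\]
Let $y\in[M,2M]$ and $r\le\tau$. In $y^rh_{n,n'}^{(r)}(y)/r!$, the term $j=\ell$ has absolute value $\asymp B_{\ell,r}Z$. The remaining terms contribute
\[
\ll B_{\ell,r}Z\sum_{j>\ell}jK^j\left(\frac{\tau+1}{MN}\right)^{j-\ell}\ll B_{\ell,r}Z\,\frac{\tau}{P},
\]
which is negligible in comparison. Since $1\le B_{\ell,r}\le2^{r(\ell-1)}$, condition \eqref{eqn:derivatives} holds with $X=M$ and some $\alpha$ depending only on $G$.

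We now apply Lemma \ref{lem:vinogradov}. As $M\ge P^{1/2}/2$, we have $(\log M)^3\ge(\log P)^3/16$. Also, \eqref{eqn:larget} gives $Z\gg P^{1/20}|n-n'|/N$, so that
\[
\sum_{n\ne n'}Z^{-1}\ll N^2P^{-1/20}\log P .
\]
Estimating the terms $n=n'$ in \eqref{eqn:CS} trivially, we arrive at
\[
|S|^2\ll P^2\left(\frac1N+\exp\!\left(-2^{-22}\frac{(\log P)^3}{\tau^2}\right)+P^{-1/60}+\frac{\log P}{P^{1/20}}\right)\ll P^2\Delta(P)^2. \qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:primes}}\label{ssec:proof}

The assertion about $n^{-it}$ follows from Lemma \ref{lem:twist}. For $\chi(n)$, we distinguish two cases.

\medskip\noindent\textsc{Case I:}
Suppose $t\le P^{\ell+1/20}$. The total variation of $e^{-itG(1/y)}$ on $[P,2P]$ is $O(tP^{-\ell})=O(P^{1/20})$. Partial summation and Lemma \ref{lem:twist} therefore bound the sum by $O(P^{19/20}\tau^2)$, as required.

\medskip\noindent\textsc{Case II:}
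Suppose \eqref{eqn:larget} holds, and put $V=P^{1/4}$. For $k>V$, Vaughan's identity \cite[Prop.~13.4]{IK} states that
\[
\Lambda(k)=\sum_{\substack{d\mid k\\ d\le V}}\mu(d)\log\frac kd-\sum_{\substack{cd\mid k\\ c,d\le V}}\Lambda(c)\mu(d)+\sum_{\substack{cd\mid k\\ c,d>V}}\Lambda(c)\mu(d).
\]
Multiply by $\chi(k)$ and sum over $P<k\le P'$. We use partial summation in the first term and $\sum_{c\mid n}\Lambda(c)=\log n$ in the second. By Lemma \ref{lem:typeI}, these two terms contribute
\[
\ll\log P\sum_{n\le P^{1/2}}\ \max_{I\subseteq(P/n,2P/n]}\bigg|\sum_{m\in I}\chi(mn)\bigg|\ll P(\log P)^2\Delta(P).
\]
The third term contributes
\[
\sum_{\substack{d,n>V\\ P<dn\le P'}}\mu(d)\beta_n\chi(dn),\qquad\text{where}\quad 0\le\beta_n=\sum_{c\mid n,\ c>V}\Lambda(c)\le\log 2P .
\]
Splitting both variables dyadically produces $O(\log P)$ non-empty sums. Divide the coefficients $\beta_n$ by $\log2P$, and call the longer variable $m$. Each sum then has the form treated in Lemma \ref{lem:typeII}, so this contribution is also $O(P(\log P)^2\Delta(P))$. Since $\log P\le2\tau$, the proposition follows. \qed

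\section{Bounds for the generating series}\label{sec:series}

We first check that, in the region of Theorem \ref{thm:objective1}, the primes beyond $P_0$ have a bounded effect.

\begin{lemma}\label{lem:largeprimes}
If $t\ge t_0$ and $1-\eta(t)\le\sigma\le2$, then
\[
\sum_{p>P_0}\big(f(p)^{-s}-p^{-s}\big)\ll1 .
\]
\end{lemma}

\begin{proof}
Since $\log(f(p)/p)\ll1/p$, we have
\begin{equation}\label{eqn:difference}
f(p)^{-s}-p^{-s}\ll|s|\,p^{-\sigma-1}\qquad(1/2\le\sigma\le2).
\end{equation}
Hence the primes $p>t^2$ contribute $O(t^{1-2\sigma})=O(1)$.

For $p>P_0$, we have $\epsilon(p)\le\epsilon(P_0)\le t^{-3}$. Replacing $\varepsilon_p$ by $0$ in \eqref{eqn:admissible} for $P_0<p\le t^2$ therefore changes the sum by $O(1)$. After this replacement,
\[
f(p)^{-s}=w(p)\Lambda(p)\chi(p),\qquad w(y)=\frac{y^{-\sigma}e^{-\sigma G(1/y)}}{\log y}.
\]
Divide $(P_0,t^2]$ into $O(\tau)$ blocks $(P,P']$ with $P'\le2P$. On each block, the maximum and the total variation of $w$ are $O(P^{-\sigma})$. Higher prime powers contribute $O(P^{1/2})$ to the sum in Proposition \ref{prop:primes}, which is absorbed by the stated bound. Thus partial summation bounds the contribution of a block by
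\[
O\big(\tau^2P^{\eta(t)}\Delta(P)\big).
\]
The same argument applies to $p^{-s}$.

Our choices of $P_0$ and $\eta(t)$ give
\begin{equation}\label{eqn:balance}
\eta(t)\log P_0=\tfrac12\log\tau\qquad\text{and}\qquad 2^{-23}\frac{(\log P_0)^3}{\tau^2}=16\log\tau .
\end{equation}
Writing $P=P_0^{\,v}$ with $v\ge1$, we obtain
\[
\tau^2P^{\eta(t)}\Delta(P)\le\tau^{2+v/2-16v^3}+\tau^2P_0^{-1/240}\ll\tau^{-13}.
\]
Summing over the blocks proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:objective1}]
For $1/2<\sigma\le2$, the condition $f(p^\nu)\gg p^\nu$ gives
\[
H_p(s):=(1-p^{-s})\sum_{\nu\ge0}f(p^\nu)^{-s}=1+f(p)^{-s}-p^{-s}+O(p^{-2\sigma}).
\]
The same condition shows that the Euler product for $F(s)$ converges absolutely when $\sigma>1$. By \eqref{eqn:difference}, the product $H(s)=\prod_pH_p(s)$ is holomorphic for $\sigma>1/2$. Thus $F(s)=\zeta(s)H(s)$ provides the continuation, and the residue at $s=1$ is $H(1)=A_f>0$.

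Now let $t\ge t_0$ and $1-\eta(t)\le\sigma\le2$. The inequality $|1+z|\le\exp(\Re z+|z|^2/2)$ and Lemma \ref{lem:largeprimes} give
\[
|H(s)|\ll\exp\bigg(\sum_{p\le P_0}\big|f(p)^{-s}-p^{-s}\big|\bigg).
\]
By \eqref{eqn:balance}, the sum in the exponent is
\[
\ll P_0^{\,\eta(t)}\sum_{p\le P_0}\frac1p\ll\tau^{1/2}\log\tau .
\]
Finally, $\zeta(s)\ll t^{\eta(t)}\tau$ by \cite[Cor.~1.17]{MV}, and $\eta(t)\tau\le\tau^{1/2}$. This proves the bound at $\sigma+it$, and complex conjugation gives it at $\sigma-it$.
\end{proof}

\section{Bounds for the counting function}\label{sec:count}

We prove a bound for the remainder with a free truncation height in Section \ref{ssec:framework}, and choose that height in Section \ref{ssec:upper}. The lower bound is proved in Section \ref{ssec:lower}.

\subsection{A parametrised bound}\label{ssec:framework}

\begin{proposition}\label{prop:framework}
Let $f$ be admissible, and let $C$ be as in Theorem \ref{thm:objective1}. For all sufficiently large $x$ and $T$,
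\[
\frac{N_f(x)-A_fx}{x}\ll\frac{\log x}{T^{2/3}}+x^{-\eta(T)}(\log T)\exp\!\left(C\sqrt{\log T}\log\log T\right).
\]
\end{proposition}

\begin{proof}
Put $\delta=T^{-2/3}$ and $E=\exp(C\sqrt{\log T}\log\log T)$. Define
\[
\widetilde N(y)=\int_0^1\!\!\int_0^1N_f\big(ye^{-\delta(u+v)}\big)\,du\,dv .
\]
Since $N_f$ is non-decreasing, $\widetilde N(x)\le N_f(x)\le\widetilde N(xe^{2\delta})$. It therefore suffices to estimate $\widetilde N(y)$ for $y\in\{x,xe^{2\delta}\}$.

With $c=1+1/\log x$, Mellin inversion gives
\[
\widetilde N(y)=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}F(s)\mathcal K(s)y^s\,ds,\qquad\mathcal K(s)=\frac1s\left(\frac{1-e^{-\delta s}}{\delta s}\right)^2 .
\]
For $\sigma>0$, we have $|\mathcal K(s)|\le|s|^{-1}\min\{1,4(\delta|s|)^{-2}\}$. As $F(c)\ll\log x$, the range $|t|>T$ contributes
\[
\ll\frac{x\log x}{(\delta T)^{2}}=\frac{x\log x}{T^{2/3}} .
\]

Move the rest of the line to $\sigma=1-\eta(T)$. The residue at $s=1$ is $A_fy\,\mathcal K(1)=A_fx+O(\delta x)$. Because $\eta$ is decreasing, Theorem \ref{thm:objective1} gives $|F(s)|\le E$ on the new contour wherever $|t|\ge t_0$. Where $|t|<t_0$, we have $F(s)\ll1/\eta(T)\ll E$. The vertical side thus contributes $O(x^{1-\eta(T)}E\log T)$. The horizontal sides contribute $O(xE\delta^{-2}T^{-3})$, which is $O(xT^{-2/3})$ because $E\le T$.
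\end{proof}

\subsection{Proof of Theorem \ref{thm:objective2}}\label{ssec:upper}

We may assume that $x$ is large. Take $\log T=\LL(x)/64$, so that $T^{-2/3}=e^{-\LL(x)/96}$ and $\log\log T\ge\frac35\log\log x$. Since $\LL(x)^{5/3}=(\log x)(\log\log x)^{2/3}$, we find that
\[
\eta(T)\log x\ge2^{-10}\left(\frac{64\cdot\frac35\log\log x}{\LL(x)}\right)^{2/3}\log x=\frac{(3/5)^{2/3}}{64}\,\LL(x)>\frac{\LL(x)}{96}.
\]
The other factors in Proposition \ref{prop:framework} are $e^{o(\LL(x))}$. Hence
\[
N_f(x)-A_fx\ll x\exp\!\left(-\left(\tfrac1{96}-o(1)\right)\LL(x)\right),
\]
which proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm:objective3}}\label{ssec:lower}

We move some of the values $\varphi(p)$ very slightly, so that their phases agree at one large frequency. Building an oscillation into the primes at chosen frequencies is a familiar idea in the theory of Beurling numbers \cite{BDV, DMV}. Here we detect its effect by averaging over the common phase.

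\begin{lemma}\label{lem:step}
Let $f\ge\varphi$ be multiplicative, and suppose that it agrees with $\varphi$ at all prime powers except finitely many odd primes. For every sufficiently large $P$, there are $x>P$ and a multiplicative function $f^*$ with the following properties.
\begin{enumerate}
\item At prime powers, $f^*$ agrees with $f$ except at some primes with $P<p-1\le2P$. At these, $f^*(p)=(p-1)e^{\varepsilon_p}$ with $0\le\varepsilon_p\le\epsilon(p)$.
\item For every $a\in[0,2]$,
\[
\sup_{1/2\le y\le2x}|N_{f^*}(y)-ay|\ge xe^{-5.5\LL(x)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\[
\lambda=\log P,\qquad\Theta=\frac{\lambda^{3/2}}{(\log\lambda)^{1/2}},\qquad t=e^{2\Theta},\qquad u=\left\lfloor\frac{\Theta}{5\log\lambda}\right\rfloor .
\]
Partition $(P,2P]$ into $u$ intervals of the form $(Q,2^{1/u}Q]$. By the prime number theorem, we can choose one of them so that the set $\mathcal P$ of primes with $Q<p-1\le2^{1/u}Q$ has at least $P/(2u\lambda)$ elements. For large $P$, we have $f(p)=p-1$ on $\mathcal P$. Set $x=2Q^u$.

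For $\theta\in[0,2\pi)$ and $p\in\mathcal P$, let $f_\theta(p)=(p-1)e^{\varepsilon_p}$, where $\varepsilon_p\in[0,2\pi/t)$ is chosen so that $f_\theta(p)^{it}=e^{i\theta}$. Let $f_\theta$ be multiplicative and agree with $f$ at all other prime powers. On $\mathcal P$ we have $\epsilon(p)=e^{-(1+o(1))\Theta}$, so every $f_\theta$ has property (1).

Write $n=mk$, where $m$ is the product of the primes of $\mathcal P$ dividing $n$ exactly once. If there are $\nu$ such primes, then $f_\theta(n)^{it}=e^{i\nu\theta}f(k)^{it}$. Therefore
\[
W(\theta)=\sum_{f(n)\le x}f_\theta(n)^{it}
\]
is a trigonometric polynomial in $\theta$. When $\nu=u$, we have $x/2<f(m)\le x$. Moreover, $f(1)=f(2)=1$ and $f(k)\ge\varphi(k)\ge2$ for $k\ge3$. So in this case $f(n)\le x$ holds exactly when $k\in\{1,2\}$, and the coefficient of $e^{iu\theta}$ in $W$ is
\[
2\binom{|\mathcal P|}{u}\ge2\left(\frac{|\mathcal P|}u\right)^u\ge x\,(4u^2\lambda)^{-u}\ge xe^{-\Theta}.
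\]
Here we used $Q\le2P$ and $4u^2\lambda\le\lambda^5$. Fix $\theta$ with $|W(\theta)|\ge xe^{-\Theta}$, and take $f^*=f_\theta$.

Let $a\in[0,2]$, and denote the supremum in (2) by $R$. Integration by parts gives
\[
\sum_{f^*(n)\le x}f^*(n)^{it}=\int_{1/2}^xy^{it}\,dN_{f^*}(y)\ll\frac xt+Rt\log x .
\]
An integer with $f(n)\le x$ is divisible by at most $u$ primes of $\mathcal P$, and so satisfies $f^*(n)\le xe^{2\pi u/t}$. Since also $f^*\ge f$, the last sum differs from $W(\theta)$ by at most
\[
N_{f^*}\big(xe^{2\pi u/t}\big)-N_{f^*}(x)\ll\frac{xu}t+R .
\]
It follows that $xe^{-\Theta}\ll xue^{-2\Theta}+Re^{2\Theta}\log x$, and hence
\[
R\gg\frac{xe^{-3\Theta}}{\log x}.
\]
Finally, $\log x\sim\frac15\lambda^{5/2}(\log\lambda)^{-3/2}$ and $\log\log x\sim\frac52\log\lambda$, so $\Theta\sim20^{1/5}\LL(x)$. As $3\cdot20^{1/5}<5.47$, property (2) holds for large $P$.
\end{proof}

To finish, start from $f_0=\varphi$ and apply Lemma \ref{lem:step} repeatedly. This gives functions $f_j=f_{j-1}^*$ and numbers $P_j<x_j$, where we choose $P_{j+1}>2x_j$. Each prime is altered at most once, so the $f_j$ converge pointwise to an admissible function $f\ge\varphi$ with $G(z)=\log(1-z)$. In particular, $A_f\le A<2$.

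An integer divisible by a prime altered after step $j$ satisfies $\varphi(n)>2x_j$. Thus $N_f(y)=N_{f_j}(y)$ for $y\le2x_j$, and
\[
\sup_{1/2\le y\le2x_j}|N_f(y)-A_fy|\ge x_je^{-5.5\LL(x_j)}\qquad\text{for every }j\ge1.
\]
The function $ye^{-6\LL(y)}$ eventually increases to infinity. If the upper limit in Theorem \ref{thm:objective3} were finite, the left-hand side would therefore be $O(x_je^{-6\LL(x_j)})$. This is impossible for large $j$. \qed

\end{document}
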